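# Random sets in product systems: a short proof of Liebscher's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liebscher proved that every nonzero adapted multiplicative family of projections in a product system of Hilbert spaces is the family of avoidance events of a random closed set. We derive this in about a page from a countability argument and the spectral theorem. The proof uses neither the continuity of the flip group nor Choquet's theorem, and it needs no measurable structure on the product system. We also give short proofs of the two companion results: the associated measure type is a stationary factorizing invariant, and every stationary factorizing measure type occurs.

## 1. Statements and background

### Notation

An *algebraic product system* is a family of nonzero separable Hilbert spaces $(E_t)_{t\ge0}$, with $E_0=\mathbb C$, together with associative unitary identifications $E_s\otimes E_t=E_{s+t}$. It is an *Arveson system* if the family and the identifications are measurable.

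An *interval* is a compact interval of positive length, unless stated otherwise. For $I=[s,t]\subset[0,1]$ and $b\in B(E_{t-s})$, put
$$b_I=1_{E_s}\otimes b\otimes 1_{E_{1-t}},\qquad \mathcal A_I=\{b_I:b\in B(E_{t-s})\}\subset B(E_1).$$

Let $\mathcal C$ be the space of closed subsets of $[0,1]$, with the Borel σ-field of the hit-and-miss topology. This σ-field is generated by the events
$$V_I=\{Z:Z\cap I=\emptyset\}.$$
Indeed, every open set is a countable union of intervals, and $Z$ misses a compact set exactly when it misses finitely many rational intervals covering that set.

### The main theorem

**Theorem 1.** *Let $E$ be an algebraic product system. Let $P_I\in\mathcal A_I$ be projections such that $P_{[0,1]}\ne0$ and*
$$P_{[r,t]}=P_{[r,s]}P_{[s,t]}\qquad(0\le r<s<t\le1).$$

*(a) For every normal state $\eta$ on $B(E_1)$ there is a unique probability measure $\mu_\eta$ on $\mathcal C$ such that, for all intervals $I_1,\dots,I_k$,*
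$$\mu_\eta(V_{I_1}\cap\dots\cap V_{I_k})=\eta(P_{I_1}\cdots P_{I_k}).\tag{1}$$
*Moreover, $\mu_\eta\{Z:t\in Z\}=0$ for every $t\in[0,1]$.*

*(b) If $\eta$ is faithful, then $\mu_{\eta'}\ll\mu_\eta$ for every normal state $\eta'$.*

*(c) If $\eta$ is faithful, then $1_{V_I}\mapsto P_I$ extends to an injective normal representation of $L^\infty(\mu_\eta)$ with image $\{P_I:I\subset[0,1]\}''$.*

For Arveson systems this is Liebscher's theorem [L1, Theorem 3.16; §3.2 of the preprint]. The family $(P_I)$ need not be translation invariant.

### The companion results

A *subsystem* $G$ consists of closed subspaces $G_t\subset E_t$ with $G_s\otimes G_t=G_{s+t}$. If $G_1\neq0$, Theorem 1 applies to $P_I=(\mathrm{Pr}_{G_{|I|}})_I$. By (b), the measures $\mu_\eta$ with $\eta$ faithful have the same null sets. They therefore define one *measure type* $\mathcal M(E,G)$. If $G_1=0$, all $P_I$ vanish and (1) forces $\mu_\eta=\delta_{[0,1]}$, so we put $\mathcal M(E,G)=[\delta_{[0,1]}]$.

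A *unit* is a family of nonzero vectors $u_t\in E_t$ with $u_s\otimes u_t=u_{s+t}$. In an Arveson system it is also required to be measurable. The units generate a subsystem $E^U$.

For a law $\mu$ on $\mathcal C$, let $\mu_I$ be the law of $Z\cap I$. Write $\sim$ for equivalence of measures and $*$ for the law of the union of independent sets. Define the rotation
$$\rho_aZ=\big((Z+a)\cup(Z+a-1)\big)\cap[0,1].$$
The type of $\mu$ is *factorizing* if $\mu_{[r,t]}\sim\mu_{[r,s]}*\mu_{[s,t]}$ for all $r<s<t$. It is *stationary* if $\mu\circ\rho_a^{-1}\sim\mu$ for all $a\in[0,1]$.

**Theorem 2** (Liebscher [L1, Theorem 3.22]). *Each $\mathcal M(E,G)$ is stationary and factorizing, and $\mathcal M(E,E^U)$ is an isomorphism invariant of $E$.*

**Theorem 3** (Liebscher [L1, §4.6 of the preprint]). *Every stationary factorizing measure type equals $\mathcal M(E,E^U)$ for some Arveson system $E$. The types $\mathcal M(E,\mathbb Cu)$, with $u$ a unit of an Arveson system, are exactly the stationary factorizing types other than $[\delta_{[0,1]}]$.*

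### Previous proofs

Liebscher's proof of Theorem 1 has four stages.

1. The flips of $E_1$ form a weakly measurable unitary group, which is strongly continuous by von Neumann's theorem.
2. This gives the continuity of $\mathcal A_I$ and $P_I$ in the endpoints of $I$.
3. The projections are extended to open sets and shown to define a completely alternating capacity, so that Choquet's theorem applies.
4. A GNS construction gives the representation of $L^\infty$.

The later papers [L2, Theorem 3.1] and [BLM, Theorem 6.12] quote the result from [L1]. I know of no other proof of the full statement.

Tsirelson [T, Lemma 2.9] had constructed a spectral measure on $\mathcal C$ for continuous products that need not be homogeneous. He did so by proving regularity of a finitely additive function on the compact space $\mathcal C$ and then extending it. His result allows a countable set of exceptional times.

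### What is new

Stages 1 and 2 are replaced by Lemmas 4 and 5 below. Separability is used, as in [T], to leave only countably many exceptional times. The new point is to apply this to the *translates of one operator localized at a point*, so that the family $(P_I)$ needs no invariance. The concluding use of $\mathcal A_{[0,x]}\cap\mathcal A_{[x,1]}=\mathbb C1$ is Liebscher's. Our argument extends Theorems 1 and 2 to algebraic product systems.

Stages 3 and 4 are replaced by one explicit formula, (5), for the random set. Describing a closed set by the basic open sets it misses is a standard device. Here it removes the need for any capacity or regularity argument.

The proof of Theorem 1 is entirely in Section 2. It uses three textbook facts:

- commuting projections $p_1,p_2,\dots$ have a joint spectral measure $F$ on $\{0,1\}^{\mathbb N}$ with $F\{\omega:\omega_n=1\}=p_n$;
- probability measures that agree on a generating π-system are equal;
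- the image of a normal representation is a von Neumann algebra.

Sections 3 and 4 prove the companion results. The simplifications in Theorem 3 are described at the start of Section 4.

## 2. Proof of Theorem 1

**Lemma 4.** *Let $(q_x)_{0<x<1}$ be any family of points in a second countable space. For all but countably many $x$, the point $q_x$ lies both in the closure of $\{q_y:y<x\}$ and in the closure of $\{q_y:y>x\}$.*

*Proof.* Fix a countable base. If $q_x$ is not in the first closure, then $x=\min\{y:q_y\in O\}$ for some basic open set $O$. If it is not in the second, the same holds with $\max$. So each $O$ accounts for at most two exceptional $x$. ∎

Put $N_\varepsilon(t)=[t-\varepsilon,t+\varepsilon]\cap[0,1]$.

**Lemma 5.** *For every $t\in[0,1]$ we have $\bigcap_{\varepsilon>0}\mathcal A_{N_\varepsilon(t)}=\mathbb C1$.*

*Proof.* For $0\le a<1$, let $R_a$ be the flip unitary on $E_1$,
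$$R_a(\xi\otimes\zeta)=\zeta\otimes\xi\qquad(\xi\in E_{1-a},\ \zeta\in E_a),$$
and put $R_{-a}=R_a^*$. By associativity,
$$R_ab_IR_a^*=b_{I+a}\qquad\text{whenever } I,\ I+a\subset[0,1].\tag{2}$$

Let $q$ lie in the intersection, with $\|q\|\le1$. For $0<x<1$ put $q_x=R_{x-t}\,q\,R_{x-t}^*$. By (2), $q_x\in\mathcal A_{N_\varepsilon(x)}$ for all small $\varepsilon$. Hence $q_y\in\mathcal A_{[0,x]}$ for $y<x$, and $q_y\in\mathcal A_{[x,1]}$ for $y>x$.

Since $E_1$ is separable, the unit ball of $B(E_1)$ is second countable in the weak operator topology. The algebras $\mathcal A_I$ are weakly closed, so Lemma 4 gives an $x$ with
$$q_x\in\mathcal A_{[0,x]}\cap\mathcal A_{[x,1]}=\mathbb C1 .$$
Thus $q$ is a scalar. ∎

*Proof of Theorem 1.* Given finitely many intervals, cut $[0,1]$ at all their endpoints. The projections of the resulting cells act on different tensor factors, and the projection of each given interval is the product over its cells. So the $P_I$ commute, and
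$$P_{I_1}\cdots P_{I_k}\le P_I\qquad\text{whenever } I\subset I_1\cup\dots\cup I_k.\tag{3}$$
As $\varepsilon\downarrow0$, the projections $P_{N_\varepsilon(t)}$ therefore increase to a projection that dominates $P_{[0,1]}\neq0$. The limit is a scalar by Lemma 5, so
$$P_{N_\varepsilon(t)}\uparrow1\qquad\text{for every }t\in[0,1].\tag{4}$$

**The random set.** Enumerate the rational intervals in $[0,1]$ as $K_1,K_2,\dots$, and let $K_n^\circ$ be their interiors relative to $[0,1]$. Let $F$ be the joint spectral measure of the projections $P_{K_n}$. For $\omega\in\{0,1\}^{\mathbb N}$ define the closed set
$$Z(\omega)=[0,1]\setminus\bigcup_{n:\ \omega_n=1}K_n^\circ.\tag{5}$$
For any interval $I=[s,t]$, compactness gives
$$\{\omega:Z(\omega)\cap I=\emptyset\}=\bigcup_S\{\omega:\omega_n=1\text{ for all }n\in S\},$$
where $S$ runs over the finite sets with $I\subset\bigcup_{n\in S}K_n^\circ$. This union is countable. Hence $Z$ is measurable, and the projection-valued measure $Q=F\circ Z^{-1}$ on $\mathcal C$ satisfies
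$$Q(V_I)=\bigvee_S\ \prod_{n\in S}P_{K_n}\le P_I$$
by (3).

Conversely, for each $\varepsilon>0$ there is an $n$ with $I\subset K_n^\circ$ and $K_n\subset N_\varepsilon(s)\cup I\cup N_\varepsilon(t)$. By (3),
$$Q(V_I)\ge P_{K_n}\ge P_{N_\varepsilon(s)}P_IP_{N_\varepsilon(t)}.$$
The right side increases to $P_I$ by (4). Therefore
$$Q(V_I)=P_I\qquad\text{for every interval }I.\tag{6}$$

**(a)** By (6), the measure $\mu_\eta=\eta\circ Q$ satisfies (1). It is unique because the events in (1) form a generating π-system. Also $Q\{Z:t\notin Z\}\ge P_{N_\varepsilon(t)}\uparrow1$, so $Q\{Z:t\in Z\}=0$.

**(b)** If $\eta$ is faithful, then $\mu_\eta(B)=0$ implies $Q(B)=0$, and hence $\mu_{\eta'}(B)=0$.

**(c)** Since $\mu_\eta$ and $Q$ have the same null sets, $J(f)=\int f\,dQ$ is an injective representation of $L^\infty(\mu_\eta)$, with $J(1_{V_I})=P_I$. It is normal, because for every normal state $\eta'$ the functional $\eta'\circ J$ is integration against $d\mu_{\eta'}/d\mu_\eta\in L^1(\mu_\eta)$. Its image is thus a von Neumann algebra containing $\{P_I\}''$. The reverse inclusion holds because the Borel sets $B$ with $Q(B)\in\{P_I\}''$ form a σ-field containing every $V_I$. ∎

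**Remark.** The flips of an algebraic product system can be discontinuous, so the original argument does not cover this generality. Take a discontinuous character $\chi$ of $\mathbb R$ and the symmetric Fock spaces over $L^2[0,t]$. Multiply exponential vectors by
$$e(f)\otimes e(g)\mapsto e\big(f+\chi(s)g(\cdot-s)\big)\qquad(f\in L^2[0,s],\ g\in L^2[0,t]).$$
This multiplication is unitary and associative. If $f\neq0$ is supported in $[0,\frac12]$ and $0<a<\frac12$, then $R_ae(f)=e(\chi(a)f(\cdot-a))$, which is discontinuous in $a$.

## 3. Proof of Theorem 2

The type $[\delta_{[0,1]}]$ is clearly stationary and factorizing, so assume $G_1\ne0$. The null sets of $\mathcal M(E,G)$ are those of $Q$. We use the fact that two projection-valued measures agreeing on a generating family are equal, since the sets on which they agree form a σ-field.

**Factorization.** Fix $r<s<t$. Choose $\eta$ to be a product of faithful normal states on $B(E_s)$ and $B(E_{1-s})$, so that $\eta$ is faithful. By (1) and the π-system theorem, $Z\cap[0,s]$ and $Z\cap[s,1]$ are independent under $\mu=\mu_\eta$. Thus $\mu_{[r,t]}=\mu_{[r,s]}*\mu_{[s,t]}$. Images and products preserve equivalence of measures, so the same relation holds with $\sim$ for every representative.

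**Stationarity.** Almost surely $0,1\notin Z$, so $\rho_0$ and $\rho_1$ are almost surely the identity. Let $0<a<1$. Up to null sets,
$$\rho_a^{-1}V_I=V_{I-a}\quad\text{for }I\subset[a,1],\qquad \rho_a^{-1}V_I=V_{I+1-a}\quad\text{for }I\subset[0,a].$$
By (2), (6) and $R_a^*=R_{1-a}$, the identity
$$Q(\rho_a^{-1}B)=R_a^*Q(B)R_a$$
holds for these sets $B=V_I$. They generate the σ-field, so it holds for all $B$. Hence $\rho_a$ preserves the measure type.

**Invariance.** An isomorphism $\theta:E\to\tilde E$ carries units onto units, and hence $E^U$ onto $\tilde E^U$. So $\theta_1$ conjugates the two families $(P_I)$, and (1) shows that the two measure types coincide. ∎

## 4. Proof of Theorem 3

We keep Liebscher's plan: realize a measure type on $L^2$ spaces, and fill the gaps of the random set so that it becomes the set of limit points of a larger one. Three parts become shorter.

- Lemma 4 completes his separability argument for the absence of fixed points, without its one-sided analysis and Baire category step.
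- A single Poisson intensity fills all gaps.
- Two explicit units generate $E^U$. This avoids the general identification of $E^U$, which is proved by direct integrals in [L1] and by the cluster construction in [BLM].

Steps 2 and 3 are the known $L^2$ construction of Tsirelson [T] and Liebscher, written for families of measures as in Floricel [F]. We include the proofs.

The type $[\delta_{[0,1]}]$ is $\mathcal M(E,E^U)$ for any Arveson system without units. As in [L1], we cite the existence of such a system [P, T], which is used for this one type only. This type is never $\mathcal M(E,\mathbb Cu)$, by Theorem 1(a). In view of Theorem 2, it remains to realize, in both ways, the type of a stationary factorizing law $\mu\ne\delta_{[0,1]}$.

### Step 1. No fixed points, and an atom at the empty set

Apply Lemma 4 to the functions $q_x=1_{\{x\in Z\}}$ in the separable space $L^1(\mu)$. For some $x\in(0,1)$, the function $q_x$ is an almost sure limit of functions $q_y$ with $y<x$, and also of functions $q_y$ with $y>x$. These two families are independent under the equivalent law $\mu_{[0,x]}*\mu_{[x,1]}$. So $q_x$ is independent of itself under that law, and is almost surely constant.

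By stationarity, $\mu\{t\in Z\}$ is either $0$ for all $t\in[0,1]$ or $1$ for all $t$. In the second case $Z$ almost surely contains all rationals in $[0,1]$, so $\mu=\delta_{[0,1]}$. Hence the first case holds.

Every point therefore has a neighbourhood that $Z$ misses with positive probability. By compactness, the same is true of each cell of a sufficiently fine partition of $[0,1]$. Factorization gives $\mu\{\emptyset\}>0$.

### Step 2. Passing to all times

Consider laws $m_t$ on the closed subsets of $[0,t]$, for $t>0$. Let $m_s\odot m_t$ be the law of $Z_1\cup(Z_2+s)$, where $Z_1,Z_2$ are independent with laws $m_s,m_t$. Call the family *admissible* if it is measurable in $t$, as a family of laws on closed subsets of $[0,\infty)$, and if
$$\text{(i) } m_t\{x\in Z\}=0\text{ for all }x,\qquad\text{(ii) } m_t\{\emptyset\}>0,\qquad\text{(iii) } m_{s+t}\sim m_s\odot m_t.$$

Let $X=\bigcup_{n\ge0}(Z_n+n)$, where the $Z_n$ are independent with law $\mu$. Let $\lambda_I$ be the law of $X\cap I$, and put $\mu_t=\lambda_{[0,t]}$. This family is measurable. By Step 1 it satisfies (i) and (ii), and $\mu_1=\mu$.

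For any finite partition of $I$, the law $\lambda_I$ is equivalent to the convolution of the laws of the cells. To see this, refine the partition at the integers and use factorization and independence. Stationarity gives $\lambda_{I+s}\sim\lambda_I+s$ when neither $I$ nor $I+s$ has an integer in its interior. Partitioning extends this to every $I$. This proves (iii), so $(\mu_t)$ is admissible.

### Step 3. The Arveson system of an admissible family

Given an admissible family $(m_t)$, put $E_t=L^2(m_t)$ and $D_{s,t}=d(m_s\odot m_t)/dm_{s+t}$. For $f\in E_s$ and $g\in E_t$, define
$$(f\cdot g)(Z)=D_{s,t}(Z)^{1/2}\,f(Z\cap[0,s])\;g\big((Z\cap[s,s+t])-s\big).\tag{7}$$
By (i), the two pieces can almost surely be recovered from their concatenation. Together with (iii), this shows that (7) defines a unitary $E_s\otimes E_t\to E_{s+t}$. It is associative because, by the chain rule, both bracketings produce the density $d(m_r\odot m_s\odot m_t)/dm_{r+s+t}$.

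For measurability, choose refining finite partitions that generate the Borel σ-field of the closed subsets of $[0,\infty)$. The indicators of their cells give countably many sections, total in each fibre, with measurable inner products. By martingale convergence, $D_{s,t}(Z)$ is almost surely the limit of the ratios of the two measures on the cells containing $Z$. This gives a version jointly measurable in $(s,t,Z)$. The matrix coefficients of (7) are then measurable in $(s,t)$, so $E$ is an Arveson system.

Formula (7) has two immediate consequences. First,
$$u_t=m_t\{\emptyset\}^{-1/2}1_{\{\emptyset\}}$$
is a unit. Second, multiplication by a function $\phi$ in the tensor factor belonging to $[s,t]$ is multiplication by $\phi((Z\cap[s,t])-s)$.

For the subsystem $\mathbb Cu$, the projection $P_I$ is therefore multiplication by $1_{V_I}$, and $Q(B)$ is multiplication by $1_B$. So $\mathcal M(E,\mathbb Cu)=[m_1]$. Taking $m_t=\mu_t$ proves the second assertion of Theorem 3.

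### Step 4. Filling the gaps

Let $Z$ have law $\mu_t$. Given $Z$, let $\Pi$ be a Poisson process on $[0,t]\setminus Z$ with intensity
$$h_Z(x)\,dx,\qquad h_Z(x)=\frac1{\min(1,\operatorname{dist}(x,Z))},\qquad h_\emptyset=1.$$
Put $W=Z\cup\Pi$.

By (i) and Fubini's theorem, $Z$ is almost surely Lebesgue null. Since $h_Z(x)\ge1/|x-z|$ for $z\in Z$, every open interval meeting $Z$ has infinite intensity. Compact sets disjoint from $Z$ have finite intensity. Testing on rational intervals shows that, almost surely, $W$ is closed and its set of limit points is
$$W'=Z.\tag{8}$$

Let $\nu_t$ be the law of $W$. We claim that $(\nu_t)$ is admissible. Properties (i) and (ii) are clear. For measurability in $t$, take one unit-rate Poisson process in the quadrant. Realize $\Pi$ as the set of first coordinates of its points $(x,y)$ with $x\in[0,t]\setminus Z$ and $y<h_Z(x)$.

For (iii), fix $Z=Z_1\cup(Z_2+s)$ with $s\notin Z$. Compare $h_Z$ with the intensity equal to $h_{Z_1}(x)$ on $[0,s]$ and to $h_{Z_2}(x-s)$ on $(s,s+t]$. The two agree on a neighbourhood of $Z$. Outside that neighbourhood, both are bounded and positive.

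Poisson processes with equivalent finite intensities have equivalent laws, as one sees by conditioning on the number of points. By independence on disjoint regions, our two intensities thus give equivalent conditional laws of $W$. Integrating these against the equivalent laws $\mu_{s+t}$ and $\mu_s\odot\mu_t$ gives $\nu_{s+t}\sim\nu_s\odot\nu_t$.

### Step 5. The subsystem generated by the units

Let $E$ and $u$ now come from Step 3 applied to $(\nu_t)$. Let $\mathrm{Fin}$ be the event that $W$ is finite, and let $G_t\subset E_t$ consist of the functions supported on $\mathrm{Fin}$. By (7), $G$ is a subsystem. We show that $G=E^U$.

*The inclusion $G\subset E^U$.* By (8), $W$ is finite exactly when $Z=\emptyset$, almost surely. So $\nu_t$ restricted to $\mathrm{Fin}$ is $c_t\pi_t$, where $c_t=\mu_t\{\emptyset\}$ and $\pi_t$ is the unit-rate Poisson law on $[0,t]$. Since $\pi_s\odot\pi_t=\pi_{s+t}$, the density $D_{s,t}$ equals the constant $c_sc_t/c_{s+t}$ on $\mathrm{Fin}$. Hence
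$$v_t=c_t^{-1/2}1_{\mathrm{Fin}}$$
is a unit.

Multiplying $u$'s and $v$'s along partitions of $[0,t]$ produces a nonzero multiple of every indicator of the form $1_{\mathrm{Fin}\cap V_{I_1}\cap\dots\cap V_{I_k}}$, with $k\ge0$. By the π-system theorem these indicators are total in $G_t$.

*The inclusion $E^U\subset G$.* Let $w$ be a unit, normalized so that $\|w_t\|=1$, and fix $T>0$. Under the law $|w_T|^2\nu_T$, the set $W$ misses a given interval of length $\varepsilon$ with probability
$$\varphi(\varepsilon)=|\langle u_\varepsilon,w_\varepsilon\rangle|^2.$$
The function $\varphi$ is multiplicative. It tends to $1$ as $\varepsilon\downarrow0$, because $0\notin W$ almost surely. So $\varphi(T)=\varphi(T/n)^n>0$; write $\varphi(T)=e^{-c}$.

Divide $[0,T]$ into $n$ equal intervals, and let $M_n$ be the number that meet $W$. The mean of $M_n$ is $n(1-e^{-c/n})\le c$, and $\#W\le\liminf_nM_n$. By Fatou's lemma, $W$ is almost surely finite under this law. Thus $w_T\in G_T$.

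*Conclusion.* For the subsystem $E^U=G$, the projection $P_I$ is multiplication by the indicator of $\{W\cap I\text{ is finite}\}$. The endpoints of $I$ almost surely lie outside $W$, so this event agrees almost surely with $\{W'\in V_I\}$. Hence $Q(B)$ is multiplication by $1_B(W')$ for every Borel set $B$. By (8), $W'$ has law $\mu$ under $\nu_1$. Therefore $\mathcal M(E,E^U)=[\mu]$. ∎
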